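# The Cartan map for groups without expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carlsson and Goldfarb defined a $G$-theory $I(R\Gamma)$ for group rings. They proved that the Cartan map $K(R\Gamma)\to I(R\Gamma)$ is an equivalence when $R$ is Noetherian of finite global dimension and $\Gamma$ has finite asymptotic dimension and a finite classifying space. We prove the same conclusion for every regular Noetherian ring $R$ and every finitely generated group in Kropholler's hierarchy whose Cayley graph contains no expanders, provided that the orders of its finite subgroups are invertible in $R$. This covers all torsion-free CAT(0) groups, and all groups with a finite classifying space that coarsely embed in Hilbert space. Over fields we also obtain examples that do contain expanders.

## 1. Introduction

Let $R$ be a left Noetherian ring and $\Gamma$ a finitely generated group with a left-invariant word metric. Write $S[r]$ for the closed $r$-neighbourhood of $S\subset\Gamma$.

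For an $R\Gamma$-module $F$ with a finite generating family $\Sigma$, let $F(S)$ be the $R$-span of $S\Sigma$. Following [CG], $F$ is *properly generated* if it is *$d$-insular* for some integer $d\ge0$:
$$F(S)\cap F(U)\subset F(S[d]\cap U[d])\qquad\text{for all }S,U\subset\Gamma .$$
The other condition in [CG], leanness, is automatic for these filtrations.

Properly generated modules form an exact category $\mathbf B(R\Gamma)$. Its admissible sequences are the short exact sequences $0\to F'\to F\to F''\to0$ of such modules for which there is a $\kappa$ with
$$F'\cap F(S)\subset F'(S[\kappa])\qquad\text{for all }S. \tag{1}$$
Its nonconnective $K$-theory is $I(R\Gamma)$. The inclusion of the finitely generated projective modules induces the *Cartan map* $K_n(R\Gamma)\to I_n(R\Gamma)$.

Kropholler's class $\mathbf H\mathfrak F$ is the smallest class of groups that contains the finite groups and contains every group acting cellularly on a finite-dimensional contractible complex with all cell stabilizers in the class. For finitely generated groups it agrees with $\mathbf{LH}\mathfrak F$. It contains all groups with a finite classifying space.

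### Previous results

For $R$ of finite global dimension, the Cartan map has been shown to be an isomorphism in the following cases.

* $\Gamma$ has finite asymptotic dimension and a finite $B\Gamma$ (Carlsson–Goldfarb [CG]).
* $\Gamma$ is torsion-free, lies in $\mathbf H\mathfrak F$, and has straight finite decomposition complexity, abbreviated sFDC (Goldfarb [G]).
* Goldfarb and Grossman [GG1, GG2] replace sFDC in the last statement by an algebraic condition, coarse coherence. They verify it for groups built from sFDC groups by extensions, amalgams, unions and wreath products.

All the groups in these families have Yu's property A. To my knowledge, the result was not known for the class of all groups with property A and finite $B\Gamma$, nor for any group without property A.

### New results

We say that $\Gamma$ *has no expanders* if its Cayley graph does not contain arbitrarily large finite subgraphs with Cheeger constants bounded away from zero. There are implications
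$$\text{finite asdim}\Rightarrow\text{sFDC}\Rightarrow\text{property A}\Rightarrow\text{coarsely embeds in Hilbert space}\Rightarrow\text{no expanders}.$$
A left Noetherian ring is *regular* if each finitely generated module has finite projective dimension. No uniform bound is required.

**Theorem A.** *Let $\Gamma$ be a finitely generated group with no expanders, and let $R$ be left Noetherian.*

1. *Every properly generated $R\Gamma$-module is of type $\mathrm{FP}_\infty$.*
2. *Suppose that $\Gamma\in\mathbf H\mathfrak F$ and that $RH$ is regular for every finite subgroup $H\le\Gamma$. Then every properly generated module has a finite resolution by finitely generated projective modules, spliced from admissible sequences. The Cartan map $K_n(R\Gamma)\to I_n(R\Gamma)$ is an isomorphism for all $n\in\mathbb Z$.*
3. *If in (2) the ring $R$ is a field, the properly generated modules are exactly the finitely generated projective modules.*

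By Maschke's argument, the ring hypothesis in (2) holds if $R$ is regular and the orders of the finite subgroups are invertible in $R$. The hypothesis is necessary for the existence of finite resolutions (Remark 10). So the theorem weakens the geometric assumption, allows torsion, and drops finite global dimension.

**Corollary B.** *Let $R$ be regular Noetherian and $\Gamma$ finitely generated, with the orders of its finite subgroups invertible in $R$. The Cartan map is an isomorphism in all degrees in each of the following cases.*

1. *$\Gamma\in\mathbf H\mathfrak F$ coarsely embeds in some $L^p$, $1\le p<\infty$.*
2. *$\Gamma$ acts properly and cocompactly by isometries on a proper CAT(0) space.*
3. *$\Gamma$ is a subgroup of $\mathrm{Out}(F_m)$.*
4. *$\Gamma$ is one of Osajda's small cancellation groups that act properly on a CAT(0) cube complex and do not have property A.*

In particular, $K(\mathbb Z\Gamma)\simeq I(\mathbb Z\Gamma)$ for the fundamental group of every closed nonpositively curved manifold.

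Over fields we can go beyond the hypothesis of Theorem A.

**Theorem C.** *Let $\mathcal P$ be the set of marked groups $\Gamma$ on a fixed number of generators such that, for every field $k$, all properly generated $k\Gamma$-modules are projective. Then $\mathcal P$ is a $G_\delta$ set. Moreover, there is a finitely generated group $\Gamma$ with expanders isometrically embedded in its Cayley graph such that $K(k\Gamma)\to I(k\Gamma)$ is an equivalence for every field $k$.*

I do not know whether the geometric hypothesis can be removed from Theorem A altogether.

### Method

The proofs in [CG] and [G] cut a relation into local pieces in a bounded number of steps. Without expanders we can still cut, but the number of steps is unbounded and the supports drift at each step. A kernel is then finitely generated, but it is not evidently properly generated, so the argument cannot simply be iterated.

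We therefore treat all degrees together and show that the drift is sublogarithmic (§3). Since balls grow at most exponentially, resolutions are then exact at infinity (§4). For a finite resolution, a Čech argument improves this to bounded drift (§5).

## 2. Conventions and separators

Let $\beta(r)$ be the cardinality of a ball of radius $r$, so $\beta(r)\le\beta(1)^r$. Subsets of $\Gamma$ are regarded as induced subgraphs of the Cayley graph. If $S$ is connected, so is $S[r]$.

We have $F(S\cup U)=F(S)+F(U)$ and $F(\emptyset)=0$. Every homomorphism $f:F\to F'$ of finitely generated $R\Gamma$-modules is *controlled*: there is a $b$ with $fF(S)\subset F'(S[b])$ for all $S$. Hence insularity and condition (1) do not depend on the generating families. Finite direct sums and direct summands of properly generated modules are properly generated.

A free module $V=(R\Gamma)^m$ always carries its standard basis. Its elements are the finitely supported functions $\Gamma\to R^m$, and $V(S)$ consists of those supported in $S$.

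We use the following theorem of Hume [H, Theorem 1.3]. *The group $\Gamma$ has no expanders if and only if for each $\epsilon>0$ there is an $N$ such that every finite $Y\subset\Gamma$ with $|Y|>N$ has a subset $W$ with $|W|\le\epsilon|Y|$ for which all components of $Y\setminus W$ have at most $|Y|/2$ points.*

**In §§2–6, $\Gamma$ has no expanders.**

**Lemma 1.** *For all integers $a\ge0$ and all $\alpha>0$ there is an $N$ with the following property. Every finite $S\subset\Gamma$ is a union $A\cup B$ such that every component of $A[a]$ and of $B[a]$ has at most $\max(N,\alpha|S|)$ points.*

*Proof.* Choose $k$ with $2^{-k}\beta(a)\le\alpha$, then $\epsilon$ with $k\epsilon\beta(a)\beta(2a)\le\alpha$, and take $N$ from Hume's theorem.

Start with $Y=S[a]$ and perform $k$ rounds. In each round, apply the theorem to every remaining component with more than $N$ points. This removes a set $W$ with $|W|\le k\epsilon|Y|$. The components of $Y\setminus W$ have at most $\max(N,2^{-k}|Y|)\le\max(N,\alpha|S|)$ points.

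Put $A=S\cap W[a]$ and $B=S\setminus W[a]$. Then $B[a]\subset Y\setminus W$ and $|A[a]|\le\beta(2a)|W|\le\alpha|S|$. ∎

## 3. Filling cycles with small cells

Fix a $d$-insular module $F$. All resolutions are augmented, with $F$ in degree $-1$. Thus a $0$-cycle is an element of the kernel of the augmentation, and every element of $F$ is a $(-1)$-cycle.

We construct a free $R\Gamma$-resolution $P$ of $F$. Each $P_j$, $j\ge0$, has an $R$-basis of *cells*, permuted freely by $\Gamma$. Each cell $\sigma$ has a nonempty finite connected *carrier* $\bar\sigma\subset\Gamma$, with $\overline{\gamma\sigma}=\gamma\bar\sigma$. Let $P_j(S)$ be the span of the $j$-cells with carrier in $S$, and put $P_{-1}(S)=F(S)$.

Suppose the degrees below $j$ are constructed. Choose a representative $T$ of each orbit of nonempty finite connected sets, and choose finitely many $R$-generators of the cycles in $P_{j-1}(T)$. For each generator $z$, add a free orbit of $j$-cells $\Gamma\sigma$ with $\partial\sigma=z$ and $\bar\sigma=T$.

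There are only finitely many orbits of connected sets of each cardinality. It follows that each $P_j(T)$ is finitely generated over $R$. Since $R$ is Noetherian, the construction continues.

For a chain $\xi$, let $\|\xi\|$ be the largest cardinality of the carrier of a cell occurring in $\xi$. Put $\|\xi\|=0$ if $\xi=0$ or $\xi\in F$. By construction:

* $P(S)$ is a subcomplex, and it is exact when $S$ is finite and connected. In particular, $P$ is exact.
* $P_j^{\le n}=\{\xi\in P_j:\|\xi\|\le n\}$ is a finitely generated free $R\Gamma$-module for $j\ge0$.

The next lemma is a chain-level form of the splitting arguments in [G, §2].

**Lemma 2.** *Let $S,A,B$ be finite subsets of $\Gamma$.*

(a) *Every cycle in $P(S)$ bounds in $P(S[d])$.*

(b) *Every cycle in $P(A)+P(B)$ bounds in $P(A[2d])+P(B[2d])$.*

*Proof.* (a) In nonnegative degrees, $P(S)$ is the direct sum of the $P(T)$ over the components $T$ of $S$. Also $F(S)=\sum_T F(T)$. This settles every degree except $0$.

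Let $\zeta$ be a $0$-cycle. Let $T_\nu$ be the components of $S[d]$, and put $S_\nu=S\cap T_\nu$. The sets $S_\nu[d]\subset T_\nu$ are pairwise disjoint. Write $\zeta=\sum\zeta_\nu$ with $\zeta_\nu\in P_0(S_\nu)$. By insularity,
$$\partial\zeta_\nu\in F(S_\nu)\cap F(S\setminus S_\nu)\subset F(\emptyset)=0 .$$
So $\zeta_\nu$ bounds in $P(T_\nu)$.

(b) Let $\xi_A+\xi_B$ be a $j$-cycle, with $\xi_A\in P(A)$ and $\xi_B\in P(B)$. There is an $\omega\in P_j(A[d]\cap B[d])$ with $\partial\omega=\partial\xi_A=-\partial\xi_B$. For $j\ge1$ this follows from (a), since $\partial\xi_A\in P(A\cap B)$. For $j=0$ it follows from insularity, and for $j=-1$ we take $\omega=0$. Now apply (a) to the cycles $\xi_A-\omega\in P(A[d])$ and $\xi_B+\omega\in P(B[d])$. ∎

**Lemma 3.** *Fix $q\ge0$, and put $a=2(q+2)d$ and $\mu=\beta(a)$. For every $\alpha>0$ there is an $N$ with the following property. If $S$ is finite and $-1\le j\le q$, every cycle $\zeta\in P_j(S)$ bounds a chain $\eta\in P_{j+1}(S[a])$ with*
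$$\|\eta\|\le\max(N,\ \alpha|S|,\ \mu\|\zeta\|).$$

It is essential that $a$ and $\mu$ do not depend on $\alpha$.

*Proof.* We use acyclic carriers. Take $N$ and $S=A\cup B$ from Lemma 1. For $i\ge-1$ and $U\subset S$, put
$$t_i=2(i+1)d,\qquad Q^i(U)=P\big((U\cap A)[t_i]\big)+P\big((U\cap B)[t_i]\big).$$
These complexes increase with $U$. By Lemma 2(b), cycles in $Q^{i-1}(U)$ bound in $Q^i(U)$. The degree $-1$ term of $Q^{-1}(U)$ is $F(U)$.

Define an $R$-linear chain map $g:P(S)\to P$, equal to the identity on $F(S)$, such that $g\sigma\in Q^i(\bar\sigma)$ for each $i$-cell $\sigma$. This is possible by induction on $i$, because $g\partial\sigma$ is a cycle in $Q^{i-1}(\bar\sigma)$.

Next define an $R$-linear homotopy $h$, zero on $F(S)$, with $1-g=\partial h+h\partial$ and $h\sigma\in P(\bar\sigma[t_i])$. This is possible because $\sigma-g\sigma-h\partial\sigma$ is a cycle in $P(\bar\sigma[t_i])$, and $\bar\sigma[t_i]$ is connected.

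Now $\zeta=g\zeta+\partial h\zeta$, where $h\zeta\in P(S[a])$ and $\|h\zeta\|\le\mu\|\zeta\|$. The cycle $g\zeta\in Q^j(S)$ bounds a chain
$$\eta_1\in Q^{j+1}(S)\subset P(A[a])+P(B[a]).$$
Since carriers are connected, $\|\eta_1\|\le\max(N,\alpha|S|)$. Take $\eta=\eta_1+h\zeta$. ∎

**Proposition 4.** *For all $q\ge0$, $n\ge1$ and $\varepsilon>0$ there are $n'$ and $C$ with the following property. If $S$ is finite and nonempty, every cycle $\zeta\in P_q(S)$ with $\|\zeta\|\le n$ bounds a chain*
$$\eta\in P_{q+1}\big(S[\varepsilon\log|S|+C]\big)\quad\text{with}\quad\|\eta\|\le n'.$$

*Proof.* Take $a,\mu$ as in Lemma 3 and put $c=(q+2)a$. Choose $\lambda\ge2$ with $c/\log\lambda\le\varepsilon$, and put
$$\alpha=\frac1{\lambda\,\mu^{q+1}\beta(c)}.$$
Take $N$ from Lemma 3. We may enlarge $n$ so that $n\ge N$. Put $n'=\mu^{q+1}n$.

We construct an $R$-linear chain map $f:P\to P$ in degrees at most $q+1$, equal to the identity on $F$, such that for every $i$-cell $\sigma$
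$$f\sigma\in P\big(\bar\sigma[(i+1)a]\big),\qquad \|f\sigma\|\le\mu^i\max\big(n,\ \alpha\beta(c)\|\sigma\|\big). \tag{2}$$

If $\|\sigma\|\le n$, put $f\sigma=\sigma$. This is compatible with $\partial$, since $\|\partial\sigma\|\le n$ too.

Otherwise, by induction $f\partial\sigma$ is a cycle in $P_{i-1}(\bar\sigma[ia])$, and $|\bar\sigma[ia]|\le\beta(c)\|\sigma\|$. Let $f\sigma$ be the filling given by Lemma 3. Then
$$\|f\sigma\|\le\max\big(N,\ \alpha\beta(c)\|\sigma\|,\ \mu\|f\partial\sigma\|\big),$$
and (2) follows.

By (2), in degrees at most $q+1$ we have
$$fP(U)\subset P(U[c]),\qquad\|f\xi\|\le\max(n',\|\xi\|/\lambda).$$

By Lemma 2(a), $\zeta=\partial\eta_0$ with $\eta_0\in P(S[d])$, so $\|\eta_0\|\le\beta(d)|S|$. Let $k=\lceil\log_\lambda(\beta(d)|S|)\rceil$ and $\eta=f^k\eta_0$. Then
$$\partial\eta=f^k\zeta=\zeta,\qquad\|\eta\|\le n',\qquad\eta\in P(S[d+kc]).$$
Finally, $d+kc\le\varepsilon\log|S|+C$ with $C=d+c+\varepsilon\log\beta(d)$. ∎

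## 4. Resolutions of finite type

The first assertion below is Theorem A(1). Its deduction from Proposition 4 is a form of Brown's finiteness criterion [B].

**Proposition 5.** *The module $F$ has a resolution by finitely generated free modules. For any such resolution $L$, any $j\ge0$ and any $\varepsilon>0$, there is a $C$ such that, for finite nonempty $S$, every cycle in $L_j(S)$ bounds in $L_{j+1}(S[\varepsilon\log|S|+C])$.*

*Proof.* Let $L_j\to\dots\to L_0\to F\to0$ be exact, with the $L_i$ finitely generated and free. Let $Z_j\subset L_j$ be the module of cycles.

In degrees at most $j$, choose $R\Gamma$-linear chain maps $u:L\to P$ and $v:P\to L$ over $\mathrm{id}_F$. Choose an $R\Gamma$-linear homotopy $h$ with $1-vu=\partial h+h\partial$ in degrees below $j$. Then $\theta=1-vu-h\partial$ maps $L_j$ into $Z_j$.

Since $L_j$ is finitely generated, there are $n$ and $c_1$ such that $uL_j\subset P_j^{\le n}$ and $uL_j(S)\subset P_j(S[c_1])$ for all $S$. For $z\in Z_j\cap L_j(S)$, Proposition 4 gives $uz=\partial\eta$ with
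$$\eta\in P^{\le n'}_{j+1}\cap P\big(S[\varepsilon\log|S|+C_1]\big),$$
where $n'$ and $C_1$ are independent of $z$ and $S$. We have
$$z=\theta z+v\partial\eta. \tag{3}$$
Hence $Z_j=\theta L_j+v\partial P_{j+1}^{\le n'}$ is finitely generated, and the resolution can be continued.

For any continuation $L_{j+1}\twoheadrightarrow Z_j$, lift $\theta$ and $v\partial$ to $R\Gamma$-linear maps $\tilde\theta:L_j\to L_{j+1}$ and $\tilde v:P^{\le n'}_{j+1}\to L_{j+1}$. These maps are controlled. Choose a basis of $P_{j+1}^{\le n'}$ consisting of cells whose carriers contain $1$. In this basis, a chain lying in $P(U)$ is supported in $U$. By (3), $\tilde\theta z+\tilde v\eta$ is the required filling. ∎

**Proposition 6 (exactness at infinity).** *Let $L$ be as in Proposition 5. For all $j\ge0$ and $r\ge0$ there is an $r'$ such that, for all $x\in\Gamma$, every $j$-cycle vanishing on $x[r']$ bounds a chain vanishing on $x[r]$.*

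*Proof.* By translation we may take $x=1$. Let $\mathrm{An}(t,\rho)$ be the set of elements whose word length differs from $t$ by at most $\rho$. It has at most $\beta(1)^{t+\rho}$ points. Apply Proposition 5 with $\varepsilon\log\beta(1)\le1/8$. In degree $j$, and also in degree $j-1$ if $j\ge1$, we obtain:
$$\text{cycles supported in }\mathrm{An}(t,\rho)\text{ bound in }\mathrm{An}\big(t,\ \rho+(t+\rho)/8+C\big). \tag{4}$$

Let $z$ be a $j$-cycle vanishing on $1[r']$, where $r'$ is an integer. For integers $t\ge r'$, let $z_t$ be the restriction of $z$ to $1[t]$. Then $\partial z_t=-\partial(z-z_t)$.

If $j\ge1$, it follows that $\partial z_t$ is supported in $\mathrm{An}(t,b)$, where $b$ controls $\partial$. If $j=0$, insularity gives $\partial z_t\in F(\mathrm{An}(t,d))$. In both cases there is an $\omega_t\in L_j$ with $\partial\omega_t=\partial z_t$, supported in $\mathrm{An}(t,t/8+C_1)$. Take $\omega_t=0$ whenever $\partial z_t=0$. Here and below, the constants do not depend on $z$, $t$ or $r'$.

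The cycles $y_t=z_t-\omega_t$ satisfy $y_{r'}=0$, and $y_t=z$ for large $t$. The difference $y_{t+1}-y_t$ is supported in $\mathrm{An}(t,t/8+C_1+2)$. By (4), it bounds in $\mathrm{An}(t,t/2+C_2)$.

Adding these fillings for the finitely many nonzero differences gives a filling of $z$ supported at distance at least $r'/2-C_2$ from $1$. Choose $r'>2(r+C_2)$. ∎

We will use the following consequence.

**(∗)** *For $j\ge1$ and $r\ge0$ there is an $r'$ such that, if $w\in L_j$ and $\partial w$ vanishes on $x[r']$, then $w$ agrees with a boundary on $x[r]$.*

Indeed, $\partial w=\partial w'$ for some $w'$ vanishing on $x[r]$, and the cycle $w-w'$ is a boundary.

## 5. Finite resolutions are admissible

**Proposition 7.** *Let $0\to L_m\to\dots\to L_0\to F\to0$ be a resolution of a properly generated module by finitely generated free modules. There is a $\kappa$ such that*
$$\partial L_j\cap L_{j-1}(S)\subset\partial\big(L_j(S[\kappa])\big)\qquad\text{for all }j\ge1\text{ and }S\subset\Gamma.$$

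*Proof.* We run the usual Čech double complex argument, keeping track of scales. Let $b$ control all the differentials of $L$, and let $A\subset\Gamma$ be finite. None of the constants below depends on $A$ or on the Čech degree $p$.

For $p\ge0$, a *$p$-cochain in $L_j$* is a function $\varphi:A^{p+1}\to L_j$. A $(-1)$-cochain is an element of $L_j$, and the only $(-2)$-cochain is $0$. Let $\delta$ be the usual alternating-sum coboundary. It commutes with $\partial$.

Write $\varphi\equiv_s\varphi'$ if, for every tuple $\mathbf x=(x_0,\dots,x_p)$, the functions $\varphi(\mathbf x)$ and $\varphi'(\mathbf x)$ agree on
$$U_s(\mathbf x)=x_0[s]\cap\dots\cap x_p[s].$$
For $p=-1$ this means agreement on $A[s]$. We need three facts.

(i) *If $\varphi\equiv_s0$ then $\delta\varphi\equiv_s0$. If $\varphi\equiv_{s+b}0$ then $\partial\varphi\equiv_s0$.* Both are immediate.

(ii) *If $\delta\varphi\equiv_s0$, then $\varphi\equiv_s\delta\psi$ for some $\psi$.* For $p=-1$ the hypothesis says that $\varphi\equiv_s0$. For $p\ge0$, choose for each $y\in A[s]$ a point $\pi(y)\in A$ within distance $s$ of $y$. Put
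$$\psi(x_0,\dots,x_{p-1})(y)=\varphi(\pi(y),x_0,\dots,x_{p-1})(y),$$
with value zero for $y\notin A[s]$. For $y\in U_s(\mathbf x)$, the equation $\delta\varphi(\pi(y),\mathbf x)(y)=0$ reads $\varphi(\mathbf x)(y)=\delta\psi(\mathbf x)(y)$.

(iii) *For $j\ge1$ and each $s$ there is an $s'$ such that, if $\varphi$ is a $p$-cochain in $L_j$ with $p\ge0$ and $\partial\varphi\equiv_{s'}0$, then $\varphi\equiv_s\partial\chi$ for some $\chi$.* Take $r'$ from (∗) for $r=s$, and put $s'=r'+2s$. If $U_s(\mathbf x)$ is nonempty, then $x_0[r']\subset U_{s'}(\mathbf x)$. So $\varphi(\mathbf x)$ agrees with a boundary on $x_0[s]\supset U_s(\mathbf x)$. For the other tuples take $\chi(\mathbf x)=0$.

We prove the following statement for $j\ge1$ by downward induction.

> $T(j)$: For each $s$ there is an $s'$ such that every $p$-cochain $\varphi$ in $L_j$, $p\ge-1$, with $\delta\partial\varphi\equiv_{s'}0$ satisfies $\varphi\equiv_s\delta\psi+\partial\chi$ for some $\psi$ and $\chi$.

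It is trivial for $j>m$. Assume $T(j+1)$, and let $s_1\ge s$ be a scale that it provides for $s+b$. Let $s'$ be the scale that (iii) provides for $s_1$.

Suppose $\partial\delta\varphi\equiv_{s'}0$. By (iii), $\delta\varphi\equiv_{s_1}\partial\varphi_1$ for some cochain $\varphi_1$ in $L_{j+1}$. By (i), $\delta\partial\varphi_1\equiv_{s_1}0$. By $T(j+1)$, we can write $\varphi_1\equiv_{s+b}\delta\chi+\partial\chi_1$. Therefore
$$\delta\varphi\equiv_s\partial\varphi_1\equiv_s\delta\partial\chi .$$
Applying (ii) to $\varphi-\partial\chi$ proves $T(j)$.

Choose $\kappa$ to be a scale provided by $T(j)$ for $s=0$, simultaneously for $1\le j\le m$. Let $w\in L_j$, and put
$$S=\operatorname{supp}\partial w,\qquad A=S[\kappa+2b]\setminus S[\kappa].$$
Then $\partial w$ vanishes on $A[\kappa]$. By $T(j)$ with $p=-1$, there is a $\chi\in L_{j+1}$ such that $w-\partial\chi$ vanishes on $A$. Write $w-\partial\chi=w_1+w_2$, with $w_1$ supported in $S[\kappa]$ and $w_2$ supported outside $S[\kappa+2b]$.

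The element $\partial w_2=\partial w-\partial w_1$ is supported both inside and outside $S[\kappa+b]$, so it is zero. Thus $\partial w=\partial w_1$. ∎

**Corollary 8.** *In this situation, put $Z_{-1}=F$ and $Z_j=\partial L_{j+1}$ for $j\ge0$. Each $Z_j$ is properly generated, and the sequences $0\to Z_j\to L_j\to Z_{j-1}\to0$ are admissible.*

*Proof.* Generate $Z_j$ by the image of the basis of $L_{j+1}$, so that $Z_j(S)=\partial(L_{j+1}(S))$. Proposition 7 is then condition (1). It also gives
$$Z_j(S)\cap Z_j(U)\subset Z_j\cap L_j(S[b]\cap U[b])\subset Z_j\big(S[b+\kappa]\cap U[b+\kappa]\big).\qquad∎$$

## 6. Proof of Theorem A(2) and (3)

The next lemma is Kropholler's argument [K], run over a regular coefficient ring. It uses the complete cohomology functors $\widehat{\mathrm{Ext}}{}^i(F,-)$, $i\in\mathbb Z$, which have the following properties over any ring [K, §4].

* They have long exact sequences and vanish on projective modules.
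* They commute with filtered colimits when $F$ is of type $\mathrm{FP}_\infty$.
* $\widehat{\mathrm{Ext}}{}^0(F,F)=0$ if and only if $F$ has finite projective dimension.

**Lemma 9.** *Under the hypotheses of Theorem A(2), every $R\Gamma$-module $F$ of type $\mathrm{FP}_\infty$ has finite projective dimension.*

*Proof.* Let $\mathcal N$ be the class of modules $M$ with $\widehat{\mathrm{Ext}}{}^*(F,M)=0$. It contains the projective modules and is closed under filtered colimits and direct sums. It also contains every module with a finite resolution by members of $\mathcal N$.

Call a subgroup $H\le\Gamma$ *good* if $\mathrm{Ind}_H^\Gamma M\in\mathcal N$ for all $RH$-modules $M$. A finite subgroup $H$ is good, since every $RH$-module is the directed union of finitely generated submodules, and these have finite projective dimension.

Suppose $H$ acts on a finite-dimensional contractible complex with good cell stabilizers. Tensor the augmented cellular chain complex over $\mathbb Z$ with $M$, using the diagonal action. This gives a finite resolution of $M$ by direct sums of modules induced from cell stabilizers. Inducing to $\Gamma$ shows that $H$ is good.

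Since $\Gamma\in\mathbf H\mathfrak F$, the group $\Gamma$ is good. Hence $F\in\mathcal N$. ∎

*Proof of Theorem A(2).* Let $F$ be properly generated. By Proposition 5 and Lemma 9, it has a finite resolution by finitely generated projective modules. Add complexes of the form $Q'\xrightarrow{=}Q'$ to make the terms free, working down from the top degree. We obtain a finite resolution $L$ of $F\oplus Q$ by finitely generated free modules, where $Q$ is finitely generated projective.

The module $F\oplus Q$ is properly generated, so Corollary 8 applies to $L$. Replace $L_0$ by its direct summand $\ker(L_0\to Q)$. Condition (1) still holds for the inclusion of $Z_0$ in this summand, and we obtain the required resolution of $F$.

Now consider the functor
$$K^b(\mathrm{proj}\,R\Gamma)\longrightarrow D^b(\mathbf B(R\Gamma)).$$
It is fully faithful, because every map from a bounded complex of projectives to an acyclic complex is null-homotopic. Its essential image is a triangulated subcategory containing every object of $\mathbf B(R\Gamma)$, so it is an equivalence. An exact functor inducing an equivalence of bounded derived categories induces an equivalence on nonconnective $K$-theory [S]. ∎

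*Proof of Theorem A(3).* Keep the resolution $L$ of $F\oplus Q$. We show by downward induction that all the $Z_j$ are projective, starting from $Z_m=0$.

Suppose $Z_j$ is projective, with $j\ge0$, and let $e:Z_j\to(R\Gamma)^t$ be a split injection. Since $e$ is controlled and (1) holds for $Z_j\subset L_j$, there is a $c$ such that $(ez)(1)=0$ whenever $z\in Z_j$ vanishes on $1[c]$. As $R$ is a field, there is a linear map $\ell:L_j(1[c])\to R^t$ with $(ez)(1)=\ell(z|_{1[c]})$ for all $z\in Z_j$.

The formula $(Ey)(x)=\ell\big((x^{-1}y)|_{1[c]}\big)$ defines an $R\Gamma$-linear map $E:L_j\to(R\Gamma)^t$ extending $e$. Hence $Z_j$ is a summand of $L_j$, and $Z_{j-1}$ is projective. In the end $F\oplus Q$ is projective, and so is $F$. ∎

**Remark 10.** Suppose $H\le\Gamma$ is finite and $M$ is a finitely generated $RH$-module of infinite projective dimension. Generate $F=\mathrm{Ind}_H^\Gamma M$ by $R$-generators of $M$. Then $F(S)$ is the sum of the summands $\gamma\otimes M$ for which $\gamma H$ meets $S$, so $F$ is $(\operatorname{diam}H)$-insular. Its restriction to $H$ has $M$ as a summand, so $F$ has infinite projective dimension. Thus regularity of all the $RH$ is necessary for the resolutions in Theorem A(2).

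The Cartan isomorphism can also fail without it. For $\mathbb F_p[\mathbb Z/p]$, the map $K_0\to I_0$ is multiplication by $p$ on $\mathbb Z$.

## 7. Proof of Corollary B

A group that coarsely embeds in $L^p$ has no expanders [H, §2.1]. This gives case (1).

The group $\mathrm{Out}(F_m)$ has property A [BGH] and acts with finite stabilizers on a finite-dimensional contractible complex [CV]. Both properties pass to subgroups, which gives case (3).

Osajda's groups [Os, Theorem 2] coarsely embed in Hilbert space. Coning off the embedded copies of the finite relator graphs in the Cayley graph gives a two-dimensional complex with finite stabilizers. It is a simply connected $C(6)$ graphical complex, hence contractible [OP]. This gives case (4).

For case (2), let $\Gamma$ act properly and cocompactly on a proper CAT(0) space $X$. The nerve of the cover of $X$ by the translates of a large open ball is finite-dimensional and contractible, with finite stabilizers. So $\Gamma\in\mathbf H\mathfrak F$, and it remains to exclude expanders. For coarse embeddings into geodesically complete $X$, this is a result of Toyoda [T]. We give a direct proof of the form we need.

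**Lemma 11.** *Such a group $\Gamma$ has no expanders.*

*Proof.* Choose a maximal $1$-separated net in $X$. By properness and cocompactness, it can be coloured with finitely many colours, say $D$, so that distinct points of the same colour are more than $3$ apart. Put $\theta=1/(6D)$. Let $\phi:\Gamma\to X$ be an orbit map, with Lipschitz constant $\ell\ge1$.

Suppose there are arbitrarily large finite subgraphs $Y$ with vertex Cheeger constant at least $h>0$. Choose $k\ge1$ with $\theta(1+h)^k>1/2$. Then the $k$-neighbourhood in $Y$ of any set of at least $\theta|Y|$ vertices contains more than half of $Y$. Put $C=k\ell+3$.

Let $r$ be the infimum of the radii of balls in $X$ whose preimage contains more than half of $Y$. By properness, $r\to\infty$ as $|Y|\to\infty$, so we may assume $r+1\ge2k\ell C$. Choose a ball with centre $o$ and radius $r+1$ whose preimage $Y_0\subset Y$ contains more than half of $Y$.

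Put $\tau=C/(r+1)$, and let $\psi(y)$ be the point a fraction $\tau$ of the way along the geodesic from $o$ to $\phi(y)$. By the CAT(0) inequality, $\psi$ is Lipschitz with constant $\tau\ell\le1/(2k)$. For $y\in Y_0$, choose a net point $p(y)$ within distance $1$ of $\psi(y)$.

Some colour occurs on a set $Y_1\subset Y_0$ with $|Y_1|>3\theta|Y|$. Distinct fibres of $p|_{Y_1}$ are more than $2k$ apart in $Y$. If every fibre had fewer than $\theta|Y|$ points, we could group the fibres into two sets of at least $\theta|Y|$ points each. Their $k$-neighbourhoods would be disjoint, which is impossible.

So some fibre, over a net point $p_0$, has at least $\theta|Y|$ points. Its image under $\phi$ lies within distance $(1-\tau)(r+1)+1=r+2-C$ of $p_0$. Its $k$-neighbourhood contains more than half of $Y$ and is mapped into the ball of radius $r+2-C+k\ell=r-1$ about $p_0$. This contradicts the definition of $r$. ∎

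## 8. Proof of Theorem C

Recall that marked groups $\Gamma_i$ converge to $\Gamma$ if, for each radius, their labelled Cayley balls eventually agree with that of $\Gamma$.

Let $\mathcal P_s$ be the set of marked groups $\Gamma$ with the following property: for every field $k$, every quotient of $(k\Gamma)^s$ that is $s$-insular with respect to the image of the basis is projective. Generating families can be padded with zeros and insularity constants can be increased. Hence $\mathcal P=\bigcap_s\mathcal P_s$, and the first assertion of Theorem C follows from the next lemma.

**Lemma 12.** *Each $\mathcal P_s$ is open.*

*Proof.* Suppose $\Gamma_i\to\Gamma\in\mathcal P_s$. Let $V_i=(k_i\Gamma_i)^s$, and suppose that the modules $F_i=V_i/M_i$ are $s$-insular and not projective.

Fix a nonprincipal ultrafilter, to which "almost all" will refer. Let the field $k$ be the ultraproduct of the $k_i$. Then $V=(k\Gamma)^s$ consists of the classes of sequences $v_i\in V_i$ supported in a ball about $1$ of radius independent of $i$. Let $M\subset V$ be the submodule of classes with $v_i\in M_i$ for almost all $i$.

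The quotient $V/M$ is $s$-insular. To see this, let $v\in V(S)$ and $v'\in V(U)$ with $v-v'\in M$. We may assume that $S$ and $U$ are finite, and regard them as subsets of $\Gamma_i$ for large $i$. For almost all $i$ there is a $w_i\in V_i(S[s]\cap U[s])$ with $v_i-w_i\in M_i$. The sequence $(w_i)$ defines the required element of $V(S[s]\cap U[s])$.

So $V/M$ is projective, and there is a projection $\pi:V\to M$, controlled by some integer $\rho$. Representing the images of the basis vectors by sequences gives, for almost all $i$, a $\rho$-controlled homomorphism $\pi_i:V_i\to V_i$ with image in $M_i$.

For almost all $i$, the map $\pi_i$ fixes $M_i\cap V_i(1[\rho+2s])$ pointwise. Otherwise a sequence of counterexamples would define an element of $M$ not fixed by $\pi$. Fix such an $i$.

Let $z\in M_i$ be arbitrary, and put $A=1[\rho+s]$. The class of $z|_A$ lies in
$$F_i(A)\cap F_i(\Gamma_i\setminus A)\subset F_i\big(1[\rho+2s]\setminus1[\rho]\big).$$
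Hence there is a $z'\in M_i$ supported in $1[\rho+2s]$ that agrees with $z$ on $1[\rho]$. Since $\pi_i$ is $\rho$-controlled,
$$(z-\pi_iz)(1)=(z'-\pi_iz')(1)=0 .$$
Applying this to all translates of $z$ gives $\pi_iz=z$. Thus $M_i$ is a summand of $V_i$ and $F_i$ is projective, a contradiction. ∎

It remains to find a group in $\mathcal P$ that contains expanders. Osajda [Os, Theorem 2.7] gives a sequence $(\Theta_n)$ of regular expander graphs of fixed degree, with girth tending to infinity, together with a graphical $C'(1/6)$ labelling by a finite alphabet. For $J\subset\mathbb N$, let $G(J)$ be the group whose relators are the words read on cycles of the $\Theta_n$, $n\in J$. We use these standard facts of graphical small cancellation theory [Ol, Gr, Os].

* For finite $J$, the group $G(J)$ is torsion-free and hyperbolic.
* Each $\Theta_n$, $n\in J$, embeds isometrically in the Cayley graph of $G(J)$.
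* Every nonempty cyclically reduced word that is trivial in $G(J)$ contains, cyclically, more than half of a relator.

Torsion-free hyperbolic groups have finite asymptotic dimension and finite classifying spaces. By Theorem A(3), $G(J)\in\mathcal P$ for finite $J$. By the third fact and Dehn's algorithm, for each radius there is an $N$ such that $G(J\cup J')$ and $G(J)$ have the same ball of that radius whenever $J'\subset(N,\infty)$.

We now choose a sparse subsequence, as in [H, §2.3]. Given $J_s=\{n_1<\dots<n_s\}$, Lemma 12 provides an $N_s$ such that $G(J_s\cup J')\in\mathcal P_s$ for all $J'\subset(N_s,\infty)$. Choose $n_{s+1}>\max(n_s,N_1,\dots,N_s)$.

The group $\Gamma=G(\{n_1,n_2,\dots\})$ lies in every $\mathcal P_s$ and contains the expanders $\Theta_{n_s}$ isometrically. For every field $k$, the exact category $\mathbf B(k\Gamma)$ is the category of finitely generated projective modules. So the Cartan map is an equivalence. ∎
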